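\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\BPD{\operatorname{BPD}}
\def\rect{\operatorname{rect}}
\def\perm{\operatorname{perm}}
\def\wt{\operatorname{wt}}
\def\id{\mathrm{id}}
\newcommand{\bw}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title{Growth Diagrams for Schubert RSK on Arbitrary Biwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huang--Pylyavskyy defined left and right RSK correspondences that send a biword to a bumpless pipe dream and a chain in Bruhat order. Huang--Nguyen found growth diagrams for them when the biword is plactic. In this paper we remove the plactic hypothesis. For the left correspondence we give a Fomin growth diagram with reversible local rules. For the right correspondence we give local rules that pass information in both directions, and we show that the Huang--Nguyen array has no one-directional rule in general. Their rule does extend to all biwords, but it computes a different bijection. We also settle the conjecture of Huang--Pylyavskyy that left insertion corresponds to Bergeron--Billey insertion: it holds when the subscript of the inserted letter is at least the last descent, and it fails in general.
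\end{abstract}
\maketitle

\section{Introduction}

A growth diagram replaces an insertion algorithm by an array in which each entry is computed from three of its neighbors. In Fomin's diagrams for the Robinson--Schensted correspondence \cite{Fom94,Fom95}, an entry is the shape obtained by stopping the insertion early and discarding some of the letters. One may discard the largest letters, which truncates the tableau, or the smallest ones, which amounts to jeu de taquin. Both choices lead to local rules.

Huang and Pylyavskyy \cite{HP22} defined two analogues of RSK for Schubert polynomials, by left and by right insertion of biwords into the bumpless pipe dreams (BPDs) of \cite{LLS}. The two insertions differ in general. They agree on \emph{plactic} biwords, whose subscripts weakly decrease \cite{HP23}. For plactic biwords, Huang and Nguyen \cite{HN} proved that discarding the smallest letters corresponds to jeu de taquin on BPDs, and they found the local rule of the resulting growth diagram. They also observed that discarding the largest letters does not respect the generalized Knuth relations.

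In this paper we treat all biwords. Left insertion has a reversible growth diagram for every biword, obtained by discarding the largest letters and capping the remaining subscripts (Theorem~\ref{thm:left}). Right insertion is computed for every biword by local rules in which a square may call on the square above it as well as the one below (Theorem~\ref{thm:right}). On plactic biwords these collapse to a one-way rule, which gives a short new proof of the main results of \cite{HN}. That one-way rule is itself defined and bijective on all biwords (Theorem~\ref{thm:oneway}).

One would like more: the theorems of \cite{HN} verbatim for all biwords, or at least some insertion that has both growth diagrams, as the classical one does. Proposition~\ref{prop:limits} shows that neither is possible. Finally, we use the growth rules to settle a conjecture from the introduction of \cite{HP22} (Theorem~\ref{thm:BB}).

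Several ingredients are borrowed. Encoding a BPD by one permutation for each row is due to Yu \cite{Yu}, up to a change of convention. Our two-way rule is a row-by-row form of the bumping algorithm of Little \cite{Lit} and Billey--Holroyd--Young \cite{BHY}, and it applies to BPDs because of a theorem of Gao and Huang \cite{GH}. The mirror image of our one-way rule is the algorithm of Bergeron and Billey \cite{BB}; see also \cite{Kog}. Local rules of a similar kind occur in affine insertion \cite{LLMS}. The growth diagrams of Lenart \cite{Len}, used in \cite{HP22,Yu}, have a different purpose: they exchange two Bruhat chains and take no biword as input.

\section{Biwords and growth rules}

\subsection{Biwords and their insertion}
Permutations lie in $S_\infty$. We write $\pi\lessdot_k\rho$ if $\rho=\pi t_{pq}$ with $p\le k<q$ and $\ell(\rho)=\ell(\pi)+1$. No position between $p$ and $q$ then carries a value between $\pi(p)$ and $\pi(q)$, and it follows that
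\begin{equation}\label{eq:des}
\text{if $\pi\lessdot_k\rho$, every descent of $\rho$ other than $k$ is a descent of $\pi$.}
\end{equation}

A BPD is made of blank, horizontal, vertical and cross tiles, r-elbows (joining the bottom and right edges) and j-elbows (joining the left and top edges). No two pipes cross twice. We name each pipe by the \emph{row} in which it exits, so in $D\in\BPD(\pi)$ pipe $p$ comes from column $\pi(p)$. We put $\perm D=\pi$. The weight $\wt(D)$ has a factor $x_i$ for each blank in row $i$.

A \textbf{biletter} is a pair $\binom bk$ with $1\le b\le k$, and $k$ is its \textbf{subscript}. A \textbf{biword} is any word of biletters. It is \textbf{plactic} if its subscripts weakly decrease. For fixed $k$, the left insertion $\binom bk\to D$ and the right insertion $D\leftarrow\binom bk$ of \cite{HP22} are bijections
\[
\{1,\dots,k\}\times\BPD(\pi)\longrightarrow\bigsqcup_{\rho\gtrdot_k\pi}\BPD(\rho)
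\]
that multiply the weight by $x_b$. We recall them in Section~\ref{sec:ins}. Left inserting a biword $Q$ from right to left gives $\varphi_L(Q)$, and right inserting it from left to right gives $\varphi_R(Q)$. In each case the successive permutations form the \textbf{recording chain}. For plactic $Q$ we have $\varphi_L(Q)=\varphi_R(Q)$ by \cite[Proposition 1.2]{HP23}, and we write $\varphi(Q)$.

Let $Q_{>i}$ be obtained from $Q$ by deleting the biletters with $b\le i$. Let $Q^{\le i}$ be obtained by deleting those with $b>i$ and replacing each remaining subscript $k$ by $\min(k,i)$.

\subsection{Truncation and jeu de taquin on BPDs}
Call the horizontal line below row $i$ \textbf{line $i$}. It is met by pipes $1,\dots,i$. Let $\tau_i(D)$ be the permutation with no descent after $i$ that sends each $r\le i$ to the column in which pipe $r$ meets line $i$. Thus $\tau_0(D)=\id$, and $\tau_i(D)=\perm D$ for large $i$.

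\begin{defn}
Suppose $\pi$ has no descent after $i-1$, $\mu$ has none after $i$, and $\mu(r)\le\pi(r)$ for all $r<i$. The \textbf{segment} of $r<i$ is $[\mu(r),\pi(r)]$, defined only if $\mu(r)<\pi(r)$. The segment of $i$ is $[\mu(i),\infty)$. We write $\pi\prec_i\mu$ if the segments are disjoint, and $r'<r$ whenever $r'<i$ and $\mu(r')=\pi(r')$ lies in the segment of $r$.
\end{defn}

The segments are the horizontal runs of the pipes in row $i$. The last condition says that the vertical pipe at each cross is the smaller one, which is equivalent to the absence of double crossings. So $D$ is equivalent to its \textbf{truncation chain} $\tau_0\prec_1\tau_1\prec_2\cdots$, and every such chain that starts at $\id$ and is eventually constant occurs (compare \cite[Section 3]{Yu}). Let $D^{\le i}$ be the BPD with chain $\tau_0,\dots,\tau_i,\tau_i,\tau_i,\dots$.

For $I=\{i_1<\dots<i_m\}$ put $s_I=s_{i_m}\cdots s_{i_1}$. We write $\pi\to_i\mu$, \textbf{with set $I$}, if $\pi$ fixes $1,\dots,i$ and
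\[
\mu=s_I\pi,\qquad I\subseteq[i,\infty),\qquad \ell(\mu)=\ell(\pi)+|I|.
\]
A \textbf{pipe dream} of $\pi$ is a reduced factorization $\pi=s_{I_1}s_{I_2}\cdots$ with $I_i\subseteq[i,\infty)$. Equivalently, it is a chain $\cdots\to_2\gamma_1\to_1\gamma_0=\pi$, where $\gamma_i=s_{I_{i+1}}s_{I_{i+2}}\cdots$. Descents of $\gamma_i$ are descents of $\pi$.

Let $\rect_i(D)$ be the result of applying the jeu de taquin operator $\nabla$ of \cite{GH} until the first $i$ rows have no blanks. The Gao--Huang bijection \cite[Section 3]{GH} sends $D$ to the pipe dream with $\gamma_i(D)=\perm\rect_i(D)$. Here $|I_i|$ is the number of blanks in row $i$, and $\rect_i$ empties $I_1,\dots,I_i$. We identify BPDs with pipe dreams in this way.

In this notation, \cite[Theorem 2.6]{HN} states that
\begin{equation}\label{eq:HN}
\rect_i\varphi(Q)=\varphi(Q_{>i})\qquad\text{for plactic $Q$,}
\end{equation}
and \cite[Theorem 2.9]{HN} is a local rule for the permutations of the BPDs $\varphi(P_{>i})$, where $P$ runs over the prefixes of $Q$.

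\subsection{Growth diagrams for left insertion}
Let $Q$ have length $\ell$ and largest subscript $n$. Each of our diagrams is an array of permutations indexed by $0\le i\le n$ and $0\le j\le\ell$. Square $(i,j)$ lies between rows $i-1,i$ and columns $j-1,j$. If $\binom bk$ is the $j$th biletter inserted, then all squares $(i,j)$ have subscript $k$, and square $(b,j)$ contains an $\times$. We name the corners of a square
\[
\begin{array}{cc}\pi&\sigma\\ \mu&\rho.\end{array}
\]

\begin{defn}
The \textbf{left growth diagram} of $Q$ has entries $\tau_{i,j}=\perm\varphi_L(P^{\le i})$, where $P$ is the suffix of $Q$ of length $j$. We draw row $0$ at the top. The top row and the left column consist of identities.
\end{defn}

In a square $(i,j)$ we use two operations. For $r\le i$, let $\mu^{+r}=\mu t_{rm}$, where $m>i$ is least with $\mu(m)>\mu(r)$. This advances pipe $r$ to the next free column of line $i$. For $r<i$, let $\sigma^{-r}=\sigma t_{rm}$, where $m\ge i$ is greatest with $\sigma(m)<\sigma(r)$. This undoes an advance on line $i-1$.

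\begin{thm}\label{thm:left}
Let $Q$ be any biword.
\begin{enumerate}
\item We have $\varphi_L(Q^{\le i})=\varphi_L(Q)^{\le i}$ for all $i$. The last column of the left growth diagram is the truncation chain of $\varphi_L(Q)$, and the bottom row is the recording chain.
\item In a square $(i,j)$ with subscript $k$ we have $\pi\prec_i\mu$, and $\rho$ is given by the following rules. Segments are those of $\pi\prec_i\mu$.
\begin{enumerate}
\item[(L0)] If there is no $\times$ and $\sigma=\pi$, then $\rho=\mu$.
\item[(L1)] If there is an $\times$, then $\sigma=\pi$ and $\rho=\mu^{+r}$, where $r$ has the leftmost segment.
\item[(L2)] If $\sigma=\pi t_{pq}$ with $p<q<i$, then $\rho=\mu t_{pq}$ if $\mu(p)<\mu(q)$, and $\rho=\mu^{+p}$ otherwise.
\item[(L3)] If $\sigma=\pi t_{pq}$ with $p<i\le q$, put $c=\pi(q)$.
\begin{enumerate}
\item[(a)] If $c=\mu(r)$ with $r\le i$, then $\rho=\mu^{+r}$ if $r\le k$, and $\rho=\mu t_{pr}$ if $r>k$.
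\item[(b)] If $c$ is in no segment and $i\le k$, then $\rho=\mu^{+r}$, where $r$ has the first segment to the right of $c$.
\item[(c)] Otherwise $\rho=\mu^{+p}$.
\end{enumerate}
\end{enumerate}
\item The rules are reversible. If $\rho=\mu$, then $\pi=\sigma$ and there is no $\times$. Otherwise write $\rho=\mu t_{pq}$ with $p<q$, and use the segments of $\sigma\prec_i\rho$.
\begin{enumerate}
\item[(B1)] If $q\le i$, then $\pi=\sigma t_{pq}$ if $q<i$ and $\sigma(q)<\sigma(p)$, and $\pi=\sigma^{-p}$ otherwise.
\item[(B2)] If $q>i$, put $c'=\mu(p)$.
\begin{enumerate}
\item[(a)] If $c'=\sigma(r)$ with $r<i$, then $\pi=\sigma^{-r}$ if $r\le k$, and $\pi=\sigma t_{pr}$ if $r>k$.
\item[(b)] If $c'$ is in no segment and $i\le k$, then $\pi=\sigma^{-r}$, where $r$ has the last segment to the left of $c'$. If there is no such segment, then $\pi=\sigma$ and the square has an $\times$.
\item[(c)] Otherwise $\pi=\sigma^{-p}$.
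\end{enumerate}
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{ex}
The biword $\bw{1&2&1&2}{1&3&2&4}$ is not plactic. Its left growth diagram is
\[
\begin{array}{ccccccccc}
12345&&12345&&12345&&12345&&12345\\
&{}_4&&\times_2&&{}_3&&\times_1\\
12345&&12345&&21345&&21345&&31245\\
&\times_4&&{}_2&&\times_3&&{}_1\\
12345&&13245&&14235&&24135&&34125\\
&{}_4&&{}_2&&{}_3&&{}_1\\
12345&&12435&&14235&&14325&&34125\\
&{}_4&&{}_2&&{}_3&&{}_1\\
12345&&12354&&13254&&14253&&24153
\end{array}
\]
In square $(2,2)$ we have $c=2$, and the only segment is $[3,\infty)$, so (L3b) gives $\rho=\mu^{+2}$. In square $(3,2)$ we have $c=4=\mu(3)$ and $3>k$, so (L3a) gives $\rho=\mu t_{23}$. The bottom row agrees with the recording chain computed for this biword in \cite[Section 3.1]{HP22}.
\end{ex}

Two plactic biwords are connected by the generalized Knuth relations exactly when they have the same insertion BPD \cite{HP23}. So Theorem~\ref{thm:left}(1) repairs the failure noted in \cite[Remark 2.5]{HN}.

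\begin{cor}
If two plactic biwords $Q,P$ are connected by the generalized Knuth relations, then so are $Q^{\le i}$ and $P^{\le i}$.
\end{cor}

\subsection{Growth diagrams for right insertion}
\begin{defn}
The \textbf{right growth diagram} of $Q$ has entries $\gamma_{i,j}=\gamma_i(\varphi_R(P))$, where $P$ is the prefix of $Q$ of length $j$. We draw row $0$ at the bottom, as in \cite{HN}. The bottom row is the recording chain, and the last column is the pipe dream of $\varphi_R(Q)$.
\end{defn}

Suppose $\pi\to_i\mu$ with set $I$. Its \textbf{gaps} are the elements $j_1<j_2<\cdots$ of $[i,\infty)\setminus I$, and its \textbf{label sequence} is $q_m=\mu^{-1}(j_m)$. We say that the gap $j_m$ has labels $(q_m,q_{m+1})$.

\begin{thm}\label{thm:right}
For every biword, column $j$ of the right growth diagram is obtained from column $j-1$ as follows. Let $\binom bk$ be the $j$th biletter. Each square $(i,j)$ stores a pair $\pi\to_i\mu$, with set $I$, which is initially its left edge. Square $(b,j)$ begins by shifting past $b-1$, and the squares then act by these rules.
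\begin{enumerate}
\item[(R1)] \emph{To shift past $e$}, take the least gap $j_m>e$ and put $t=t_{q_mq_{m+1}}$. If $q_m<q_{m+1}$, store $(\pi,\mu t)$ and call the square below with $\mu t$. Otherwise store $(\pi t,\mu)$ and call the square above with $\pi t$.
\item[(R2)] \emph{When called from above with $\sigma\gtrdot\pi$}: if $\mu=s_{I\setminus\{e\}}\sigma$ for some $e\in I$, store $(\sigma,\mu)$ and shift past $e$. Otherwise store $(\sigma,s_I\sigma)$ and call the square below with $s_I\sigma$.
\item[(R3)] \emph{When called from below with $\nu\lessdot\mu$}: if $\nu=s_{I\setminus\{e\}}\pi$ for some $e\in I$, store $(\pi,\nu)$ and shift past $e$. Otherwise store $(s_I^{-1}\nu,\nu)$ and call the square above with $s_I^{-1}\nu$.
\end{enumerate}
A call that reaches the bottom boundary carries some $\gamma_{0,j-1}t_{pq}$ with $p<q$. If $q\le k$, the boundary calls square $(1,j)$ from below with $\gamma_{0,j-1}$. If $q>k$, the process stops, and each square holds its right edge.
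\end{thm}

\begin{ex}\label{ex:right}
For $\bw{2&2&1}{4&2&3}$, rows $2,1,0$ of the right growth diagram are
\[
\begin{array}{ccccccc}
12345&&12345&&12345&&12345\\
&\times_4&&\times_2&&{}_3\\
12345&&12354&&13254&&12534\\
&{}_4&&{}_2&&\times_3\\
12345&&12354&&13254&&13524
\end{array}
\]
Square $(1,3)$ starts with label sequence $1,3,2,5,4,\dots$. Its first call is returned by the boundary, since $3\le k$. The next gap has labels $(3,2)$, so the square takes $I_1=\{2\}$ and calls upward with $s_4$. Square $(2,3)$ changes its set from $\{2,4\}$ to $\{3,4\}$. Its call with $s_4s_3=12534$ passes through square $(1,3)$, and the process stops.
\end{ex}

Given a subscript $k$, call the gap $j_m$ \textbf{open} if $q_m\le k<q_{m+1}$, and \textbf{closed} if $q_{m+1}\le k<q_m$. Consider a square with $\pi\to_i\mu$, with set $I$, and with $\sigma=\pi$ or $\sigma\gtrdot_k\pi$. The \textbf{one-way rule} is the following.
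\begin{enumerate}
\item[(1a)] If there is no $\times$ and $\ell(s_I\sigma)=\ell(\sigma)+|I|$, then $\rho=s_I\sigma$.
\item[(1b)] If there is no $\times$ and (1a) does not apply, then $\sigma\to_i\mu$ with set $J=I\setminus\{e\}$ for some $e\in I$. Put $\rho=s_{J\cup\{u\}}\sigma$, where $u$ is the least open gap of $\sigma\to_i\mu$ greater than $e$.
\item[(2)] If there is an $\times$, then $\sigma=\pi$. Put $\rho=s_{I\cup\{u\}}\sigma$, where $u$ is the least open gap.
\end{enumerate}
The \textbf{mirror rule} takes instead the greatest open gap less than $e$ in (1b), and the greatest open gap in (2).

\begin{thm}\label{thm:oneway}
Start from identities in the top row and left column, reading the biword from left to right. The one-way rule fills the diagram of every biword $Q$, and the last column is a pipe dream $\varphi_+(Q)$. Moreover:
\begin{enumerate}
\item Taking the last column and the bottom row is a bijection from biwords with subscripts $k_1,\dots,k_\ell$ to pairs consisting of a pipe dream $D$ and a chain $\id\lessdot_{k_1}\cdots\lessdot_{k_\ell}\perm D$.
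\item We have $\rect_i\varphi_+(Q)=\varphi_+(Q_{>i})$ for all $Q$ and $i$.
\item If $Q$ is plactic, the diagram is the right growth diagram. In particular \eqref{eq:HN} holds, and the diagram is that of \cite{HN}.
\end{enumerate}
Parts (1) and (2) also hold for the mirror rule.
\end{thm}

\subsection{Limits of the rules, and Bergeron--Billey insertion}
\begin{prop}\label{prop:limits}\leavevmode
\begin{enumerate}
\item Form the array $\perm\varphi_R(P_{>i})$ over the prefixes $P$ of a biword, as in \cite{HN}. No rule determines $\rho$ from $\pi,\sigma,\mu,i,k$ and the presence of an $\times$ for all biwords. The same is true for $\varphi_L$ and suffixes.
\item If subscripts $k_1,\dots,k_\ell$ satisfy $3\le k_s<k_t$ for some $s<t$, then \eqref{eq:HN} fails for $\varphi_R$ on some biword with these subscripts.
\item Theorem~\ref{thm:left}(1) fails for $\varphi_R$.
\item No insertion is compatible with both rectification and truncation. Precisely, there is no map $D\mapsto D'$ on BPDs with $\perm D\lessdot_3\perm D'$ and $\wt(D')=x_1\wt(D)$ such that $\rect_1D'=\rect_1D$ and $(D')^{\le2}$ depends only on $D^{\le2}$.
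\end{enumerate}
\end{prop}

Huang and Pylyavskyy conjectured that the Gao--Huang bijection carries left insertion to the insertion of Bergeron and Billey \cite[Section 1]{HP22}.

\begin{thm}\label{thm:BB}
If $\perm D$ has no descent after $k$, then left insertion and Bergeron--Billey insertion of $\binom bk$ into $D$ agree. They do not agree in general, even when the last descent is $k+1$, and no other weight-preserving bijection between BPDs and pipe dreams of each permutation makes them agree.
\end{thm}

\section{Insertion on bumpless pipe dreams and pipe dreams}\label{sec:ins}

\subsection{Left insertion}
During an insertion one tile may be a \textbf{bump}, containing both a j-turn and an r-turn. All intermediate diagrams are free of double crossings. For an r-turn at $(x,y)$, let $x'>x$ and $y'>y$ be least such that $(x',y)$ and $(x,y')$ are not crosses. The \textbf{droop} at $(x,y)$, called a min-droop in \cite{HP22}, moves the pipe from the west and north sides of the rectangle $[x,x']\times[y,y']$ to its south and east sides. The pipe then has a j-turn at $(x',y')$.

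\begin{defn}[{\cite[Section 3.1]{HP22}}]\label{def:left}
To compute $\binom bk\to D$, start at the leftmost r-elbow of row $b$.
\begin{enumerate}
\item Droop at the current r-turn, landing at $(x',y')$.
\item If $(x',y')$ is now a j-elbow, go to the nearest r-elbow of row $x'$, on the right if $x'\le k$ and on the left if $x'>k$. Return to step (1).
\item If $(x',y')$ is now a bump, let its r-turn belong to pipe $r$. If $r\le k$, return to step (1) at this turn. If $r>k$ and the two pipes cross, swap the bump with their crossing and return to step (1) at the new bump. If $r>k$ and they do not cross, replace the bump by a cross and stop.
\end{enumerate}
\end{defn}

\subsection{Right insertion}
Right insertion \cite[Section 3.2]{HP22} differs in three ways. It starts at the rightmost r-elbow of row $b$. It always goes left in step (2). In step (3) it swaps whenever the two pipes cross, and it tests whether $r\le k$ only when they do not.

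This is a composite of the maps $x_b{\rightsquigarrow}$ and $m_{p,q}$ of \cite[Section 4.2]{GH}. The first runs the algorithm until it reaches a bump of two pipes that do not cross, and makes that bump a cross. The second turns the crossing of pipes $p,q$ into a bump and runs in the same way from there. Hence, for $D\in\BPD(\pi)$, one obtains $D\leftarrow\binom bk$ by applying $x_b{\rightsquigarrow}$, and then applying $m_{p,q}$ as long as the current permutation $\pi t_{pq}$, with $p<q$, has $q\le k$.

\begin{thm}[{\cite[Section 4]{GH}}]\label{thm:GH}
On pipe dreams these maps act as follows. Given $(i,e)$, add to $I_i$ the least integer greater than $e$ that it does not contain. Stop if the word is reduced. Otherwise the two pipes that cross at the new letter also cross at one other letter $e'\in I_{i'}$; delete it and repeat with $(i',e')$. The map $x_b{\rightsquigarrow}$ starts with $(b,b-1)$. The map $m_{p,q}$ deletes the letter $e\in I_i$ at which pipes $p,q$ cross and starts with $(i,e)$.
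\end{thm}

\begin{thm}[{\cite[Theorem 3.3]{HP22}}]\label{thm:comm}
Let $l\le k$, and suppose $\perm D$ has no descent before $l$ or after $k$. Then left insertion of $\binom bk$ and right insertion of $\binom al$ commute on $D$.
\end{thm}

\subsection{Bergeron--Billey insertion}
The algorithm of \cite{BB} inserts $\binom bk$ into a pipe dream by adding the greatest open gap to $I_b$. If two pipes now cross twice, their other crossing is a letter $e\in I_i$ in an earlier factor. The algorithm deletes $e$, adds the greatest open gap less than $e$ to $I_i$, and repeats. This is one column of the mirror rule.

\section{Proofs of growth rules}

\subsection{The left rules}
\begin{lemma}\label{lem:rows}
Let $E=\binom bk\to D$. Then $\tau_i(E)=\tau_i(D)$ for $i<b$. For $i\ge b$, the permutations $\pi=\tau_{i-1}(D)$, $\sigma=\tau_{i-1}(E)$, $\mu=\tau_i(D)$, $\rho=\tau_i(E)$ satisfy (L1) if $i=b$, and (L2) or (L3) if $i>b$.
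\end{lemma}

\begin{proof}
We determine which lines each move of Definition~\ref{def:left} changes.

\emph{Droops.} Let pipe $p$ droop from $(x,y)$ to $(x',y')$. This moves $p$ from column $y$ to column $y'$ on the lines $x\le i<x'$, and changes no other line. We claim that on these lines, before the droop, columns $y+1,\dots,y'-1$ carry pipes smaller than $p$ and column $y'$ is free. For line $x$ this holds because the tiles $(x,y+1),\dots,(x,y'-1)$ are crosses and $(x,y')$ is horizontal or a j-elbow.

Suppose the claim holds on line $i-1$. If $(i,y)$ is a cross, its horizontal pipe is larger than $p$, so it cannot turn up in columns $y+1,\dots,y'-1$. Then $(i,y')$ is a horizontal tile, and the claim holds on line $i$. If $(i,y)$ is not a cross, then $i=x'$ and no pipe leaves this tile to the right. The next $y'-y-1$ tiles are vertical, and $(i,y')$ is blank or an r-elbow. Thus the droop advances $p$ to the next free column on each of its lines, and it continues through row $i$ exactly when $(i,y')$ is horizontal.

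\emph{Exchanges.} Consider a bump in row $x$ with j-turn on $p\le k$ and r-turn on $q>k$. On line $x$, pipe $p$ is to the left of $q$. Below a crossing the larger pipe is on the left, so if $p$ and $q$ cross, they do so in a row $x'>x$. The swap then exchanges $p$ and $q$ on the lines $x\le i<x'$ and changes no other line. The r-turn of the new bump belongs to $p$. If they do not cross, the final step exchanges $p$ and $q$ on all lines $i\ge x$.

All pipes that meet a row $x\le k$ are at most $k$. By induction, then, every drooping pipe is at most $k$, and the moves above are the only ones that occur. Each move starts in the row where the previous one ended. Therefore the lines $i<b$ never change, and each line $i\ge b$ is changed by exactly one move. In particular, row $i$ is still as in $D$ when the move that changes line $i-1$ begins.

The first droop gives (L1). Let $i>b$. Suppose line $i-1$ is changed by an exchange of $p<q$, so that $q<i$. If $\mu(p)<\mu(q)$, the pipes do not cross in row $i$, and the same exchange acts on line $i$. Otherwise the exchange ends in row $i$, and $p$ droops from there. This is (L2).

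Suppose instead that line $i-1$ is changed by a droop of $p$. Then $\sigma=\pi t_{pq}$ with $q\ge i$, and $c=\pi(q)$ is the column $y'$. If tile $(i,c)$ is an r-elbow, step (3) gives (L3a). If it is blank and $i\le k$, step (2) gives (L3b). If it is blank and $i>k$, the nearest r-elbow on the left after the droop belongs to $p$, which droops again. If it is horizontal, the same droop continues. The last two cases give (L3c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:left}]
Put $k'=\min(k,i)$. We claim that $\big(\binom bk\to D\big)^{\le i}$ equals $D^{\le i}$ if $b>i$, and equals $\binom b{k'}\to D^{\le i}$ if $b\le i$. The first case is part of Lemma~\ref{lem:rows}. In the second, the rules for a row $m\le i$ involve $k$ only through comparisons with numbers at most $m$, and these are the same for $k'$. So the two BPDs agree on lines $0,\dots,i$.

Now take $m>i$ in the insertion into $D^{\le i}$. Here $\pi=\mu$, the only segment is $[\pi(m),\infty)$, and $k'<m$. Write $\sigma=\pi t_{pq}$. Rule (L2) if $q<m$, rule (L3a) if $q=m$, and rule (L3c) if $q>m$ each give $\rho=\sigma$. The chain is therefore constant from line $i$ on, which proves the claim.

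Induction on the length of the biword gives $\varphi_L(Q^{\le i})=\varphi_L(Q)^{\le i}$. Hence $\tau_{i,j}=\tau_i(\varphi_L(P))$, where $P$ is the suffix of length $j$. Since $P^{\le n}=P$, part (1) follows, and part (2) is Lemma~\ref{lem:rows}.

For (3) we go through the forward rules, keeping their notation. Two cases exchange pipes on line $i$. In the first case of (L2) we have $\sigma(q)<\sigma(p)$. In (L3a) with $r>k$, either $r=i$ or $\sigma(r)=\pi(r)>c=\sigma(p)$. So (B1) inverts both. In the other cases a pipe advances on line $i$ and vacates a column $c'$.
\begin{itemize}
\item In the second case of (L2), $c'=\mu(p)=\pi(p)=\sigma(q)$ with $q>k$. In (L3a) with $r\le k$, $c'=c=\sigma(p)$ with $p\le k$. So (B2a) inverts both.
\item In (L1) and (L3b), $i\le k$ and tile $(i,c')$ becomes blank. In (L1) no segment lies to its left. In (L3b) the last segment to its left is that of $p$, which ends at $c$. So (B2b) inverts both.
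\item In (L3c), $c'=\mu(p)$ is not among $\sigma(1),\dots,\sigma(i-1)$. Either $i>k$, or $c'$ lies in the segment of the pipe that crossed $p$ in row $i$. So (B2c) inverts it.\qedhere
\end{itemize}
\end{proof}

\subsection{The right rules}
\begin{lemma}\label{lem:gaps}
Let $\pi\to_i\mu$ with set $I$, gaps $j_m$ and labels $q_m$. Put $j_0=i-1$.
\begin{enumerate}
\item We have $\pi(q_m)=j_{m-1}+1$, so $q_1=i$. The pairs of positions inverted by $\mu$ but not by $\pi$ are the $(q_m,r)$ with $\pi(q_m)<\pi(r)\le j_m$.
\item Let $t=t_{q_mq_{m+1}}$. If $q_m<q_{m+1}$, then $\pi\to_i\mu t\gtrdot\mu$, and $q_{m+1}$ is deleted from the label sequence. Otherwise $\pi\gtrdot\pi t\to_i\mu$. In both cases the new set is $I\cup\{j_m\}$.
\item Let $\sigma=\pi t_{pq}\gtrdot\pi$ with $i<p<q$. If $\mu(p)<\mu(q)$, then $\sigma\to_i\mu t_{pq}$ with set $I$. Otherwise $p=q_m$ for some $m\ge2$, and $\sigma\to_i\mu$ with set $I\setminus\{e\}$, where $e=\mu(q)$. In the label sequence, $q$ is then inserted just before $p$.
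\end{enumerate}
\end{lemma}

\begin{proof}
The permutation $s_I$ sends $j_{m-1}+1$ to $j_m$ and lowers the other elements of $(j_{m-1},j_m]$ by one. This gives (1), and also $s_{I\cup\{j_m\}}=t_{j_mj_{m+1}}s_I$. Thus $s_{I\cup\{j_m\}}\pi=\mu t$.

If $q_m<q_{m+1}$, then $\mu t>\mu$, so this factorization is reduced. Otherwise $\pi t<\pi$ by (1), and $s_{I\cup\{j_m\}}\pi t=\mu$ forces $\ell(\pi t)=\ell(\pi)-1$. This proves (2).

In (3), $s_I\sigma=\mu t_{pq}$, and this factorization is reduced if $\mu(p)<\mu(q)$. Otherwise (1) gives $p=q_m$ and $e=\pi(q)-1\in I$. Then $s_{I\setminus\{e\}}=t_{ej_m}s_I$, so $s_{I\setminus\{e\}}\sigma=\mu$. The new gap $e$ lies between $j_{m-1}$ and $j_m$ and has $\mu^{-1}(e)=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:right}]
We compare the rules with Theorem~\ref{thm:GH}, taking $I_i$ to be the set stored in square $(i,j)$. By Lemma~\ref{lem:gaps}(2), a shift adds the same letter $j_m$ as that algorithm does. Pipes $q_m$ and $q_{m+1}$ cross at this letter.

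If $q_m<q_{m+1}$, the word $s_{I_i}s_{I_{i+1}}\cdots$ is still reduced, and a second crossing can only lie in an earlier factor. By Lemma~\ref{lem:gaps}(3), rule (R2) tests these factors in turn. It deletes the second crossing and shifts past it if there is one. If there is none, the call reaches the boundary with the permutation of the new pipe dream.

If $q_m>q_{m+1}$, the second crossing lies in a later factor. By the strong exchange property, any $\nu\lessdot\mu$ arises by deleting a unique letter from a reduced word for $s_I\cdot\pi$. So (R3) tests the later factors in turn, deletes that crossing, and shifts past it.

Thus the first call to reach the boundary completes $x_b{\rightsquigarrow}$. A call returned by the boundary finds and deletes the crossing of $p$ and $q$ by (R3), and so starts $m_{p,q}$. The stopping condition is that of right insertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneway}]
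Fix $i\le k$, a permutation $\sigma$ fixing $1,\dots,i$, and a permutation $\mu$. We claim that each of the two rules is a bijection
\begin{equation}\label{eq:local}
\{\pi\lessdot_k\sigma:\pi\to_i\mu\}\sqcup\{\times:\sigma\to_i\mu\}\longrightarrow\{\rho\gtrdot_k\mu:\sigma\to_i\rho\},
\end{equation}
where $\times$ is present only if $\sigma\to_i\mu$.

Take $\rho=s_K\sigma$ in the target. Then $\mu$ arises by deleting a unique letter from a reduced word for $s_K\cdot\sigma$. Rule (1a) is a bijection onto those $\rho$ for which this letter lies in $\sigma$. Further elements exist on either side only if $\sigma\to_i\mu$. In that case, by Lemma~\ref{lem:gaps}(2) and (3), the remaining $\rho$ correspond to the open gaps of $\sigma\to_i\mu$, and the remaining $\pi$ correspond to its closed gaps $e$.

The label sequence starts with $i\le k$ and eventually exceeds $k$. So open and closed gaps alternate, beginning and ending with an open one. The one-way rule matches each closed gap with the next open gap, and $\times$ with the first. The mirror rule matches each closed gap with the previous open gap, and $\times$ with the last. This proves the claim.

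It follows that the diagram can be filled. In column $j$ of squares, the horizontal edges are equalities above the $\times$ and $k_j$-covers below it.

Conversely, take $D$ and a chain as in (1). By \eqref{eq:des}, $\gamma_n(D)$ has no descent after $n$, so it is the identity. Fill the diagram from right to left and from bottom to top. If $\mu=\rho$, put $\pi=\sigma$. If $\mu\lessdot_k\rho$, then both fix $1,\dots,i-1$, so $i\le k$ and we may invert \eqref{eq:local}. Nothing lies below the identity in Bruhat order, so each column receives exactly one $\times$, and the top row consists of identities. The left column ends in the identity, so it consists of identities too. This proves (1).

The rows $i,\dots,n$ of the diagram of $Q$ are those of $Q_{>i}$, with some columns repeated. In the diagram of $Q_{>i}$, rows $0,\dots,i$ coincide by (1a). This proves (2).

For (3), let $Q$ be plactic, and consider the insertion of its $j$th biletter $\binom bk$. By \eqref{eq:des}, $\gamma_{0,j-1}$ has no descent before $k$, so no two of the pipes $1,\dots,k$ cross. Run the process of Theorem~\ref{thm:right}. Just before each shift, the stored sets form a pipe dream of $\gamma_{0,j-1}$. We show by induction that each shift uses a gap with $q_m\le k$. The first has $q_1=b\le k$.

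If $q_m\le k$ and $q_{m+1}\le k$, these pipes do not cross. So $q_m<q_{m+1}$, and the call reaches the boundary, returns, and deletes the letter just added. The square then shifts to the next gap, whose first label is $q_{m+1}\le k$. If $q_m\le k<q_{m+1}$, the gap is open. The call travels down by (1a) until the process stops or some square deletes a letter $e$. By Lemma~\ref{lem:gaps}(3), the gap following $e$ in that square has first label $q_m\le k$. This completes the induction. The net effect in each square that shifts is to add the next open gap, which is the one-way rule.
\end{proof}

\begin{rmk}
Put $\mathsf D_k\sigma=\sum_{\pi\lessdot_k\sigma}\pi$ and $\mathsf U_i\pi=\sum_{\pi\to_i\mu}x_i^{\ell(\mu)-\ell(\pi)}\mu$. The bijection \eqref{eq:local} proves the commutation relation $\mathsf D_k\mathsf U_i=\mathsf U_i(\mathsf D_k+x_i)$ for $i\le k$, on permutations fixing $1,\dots,i$.
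\end{rmk}

\subsection{The limits}
\begin{proof}[Proof of Proposition~\ref{prop:limits}]
(1) For both $\bw{2&2&1}{4&2&3}$ and $\bw{3&2&1}{4&2&3}$, the last square in the bottom row has an $\times_3$ and $\pi=\sigma=\mu=13254$. For the first biword $\rho=13524$, by Example~\ref{ex:right}. For the second, the last insertion starts from $I_2=\{2\}$ and $I_3=\{4\}$. It runs as in that example and gives $\rho=s_2s_3s_4=13452$.

For left insertion take $\bw{1&2}{2&3}$ and $\bw{1&3}{2&3}$. The corresponding square has an $\times_2$ and $\pi=\sigma=\mu=1243$. By Theorem~\ref{thm:left}, the truncation chains of the two BPDs are $\id,21,1423,1423$ and $\id,21,132,1342$. So $\rho$ is $1423$ for the first and $1342$ for the second.

(2) Put $k=k_s$ and $l=k_t$. The pipe dream $\varphi_R\binom3k$ has $I_3=\{k\}$. Insert $\binom2l$ by Theorem~\ref{thm:right}. The calls from the gaps $2,\dots,k-1$ are returned by the boundary. The gap $k$ has labels $(k+1,k)$, so $k$ is added to $I_2$ and deleted from $I_3$. The letter in $I_3$ then takes the values $k+1,\dots,l$ and stops at $l$. Hence $\rect_2\varphi_R\bw{3&2}{k&l}\ne\varphi_R\binom3k$.

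Let $Q$ have top entry $3$ in position $s$, top entry $2$ in position $t$, and top entry $1$ elsewhere. If \eqref{eq:HN} held for $Q$ with both $i=1$ and $i=2$, we would get $\rect_2\varphi_R(Q_{>1})=\varphi_R(Q_{>2})$. We have just seen that this is false.

(3) For $Q=\bw{1&1&2}{1&3&2}$, Theorem~\ref{thm:right} gives $I_1=\{1,3\}$ and $I_2=\{2\}$. This is the only BPD of $2413$ with weight $x_1^2x_2$. Its truncation chain is $\id,312,2413,2413,\dots$, so it is its own truncation to two rows. But $\varphi_R(Q^{\le2})$ has $I_1=\{1,2\}$ and $I_2=\{2\}$, and its permutation is $321$.

(4) For $a=2,4$, let $D_a$ be the BPD of $s_a$ with weight $x_2$. Both have $\tau_1=\id$ and $\tau_2=132$. The conditions force $\perm D_a'=s_us_a\gtrdot_3s_a$ for some $u$, and in both cases only $u=3$ works. So $D_2'$ and $D_4'$ are the unique BPDs of weight $x_1x_2$ for $1423$ and $12453$. Their truncation chains are $\id,21,1423,1423,\dots$ and $\id,21,231,1342,12453,\dots$. These differ on line $2$.
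\end{proof}

\subsection{Comparison with Bergeron--Billey insertion}
Fix $\binom bk$. Write $L$ for its left insertion and $B$ for its Bergeron--Billey insertion. Fix also $i\le b$, and consider pipe dreams with $I_1=\dots=I_{i-1}=\emptyset$. This condition is preserved by $L$ and $B$. Let $X$ be right insertion of $\binom ii$. By Theorem~\ref{thm:right}, on these pipe dreams $X$ just adds the least gap to $I_i$. The idea is that repeating $X$ erases the information in $I_i$, and that both $L$ and $B$ commute with $X$.

\begin{lemma}\label{lem:BX}
On these pipe dreams, $BX=XB$.
\end{lemma}

\begin{proof}
Only square $i$ matters. Both orders give the same top right corner $\sigma$. By Lemma~\ref{lem:gaps}(1), it suffices to compare the final label sequences. The map $X$ deletes the second term of the label sequence.

Call a maximal string of consecutive terms greater than $k$ a \emph{block}. Let $z>k$ be a term in position at least $3$, and let $\delta_z$ delete the first term of the block containing $z$. Then $\delta_z$ commutes with $X$. Indeed, if the block starts in position $2$ or $3$, both orders delete the second and third terms. If it starts later, the two deletions are independent.

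If the square has an $\times$, then $B$ acts as $\delta_z$ for any $z$ far enough to the right, and we are done. Otherwise $\sigma=\pi t_{pq}$ with $i<p\le k<q$. If $\mu(p)<\mu(q)$, then by Lemma~\ref{lem:gaps}(1) this is still true after $X$, and $B$ leaves the set $I_i$ unchanged in both orders.

If $\mu(p)>\mu(q)$, then $p=q_m$ with $m\ge2$, and $B$ inserts $q$ before $p$ and applies $\delta_q$. For $m\ge3$ the same holds after $X$, and the two operations commute. For $m=2$, applying $B$ first gives the sequence $i,p,q_3,\dots$, and then $X$ gives $i,q_3,\dots$. Applying $X$ first gives $i,q_3,\dots$ at once. Now $p$ and $q$ no longer cross in this factor and neither is a term, so $B$ leaves the sequence unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BB}]
Let $D$ be the BPD of $s_3$ with weight $x_2$, and insert $\binom12$. Left insertion gives the permutation $1423$, as in the proof of Proposition~\ref{prop:limits}(1). The only pipe dream of $s_3$ with this weight has $I_2=\{3\}$. The only open gap for $I_1$ is $2$, so Bergeron--Billey insertion gives $s_2s_3=1342$. This proves the negative statements.

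Now suppose $\perm D$ has no descent after $k$. By \eqref{eq:des}, this property is preserved by $X$, and it is also preserved by rectification.

\textbf{Step 1: $L$ commutes with rectification.} Let $\pi\ne\id$ have last descent $d$, and let $q$ be greatest with $\pi(q)<\pi(d)$. Then $\pi t_{dq}\lessdot_d\pi$, and $\pi t_{dq}$ has no descent after $d$. Iterating, we get a chain from $\id$ to $\perm D$ whose subscripts weakly increase and are at most $k$. Inverting left insertion along this chain gives a biword $Q$ such that $D=\varphi(Q)$ and $\binom bkQ$ is plactic. By \eqref{eq:HN}, $\rect_iLD$ equals $L\rect_iD$ for $i<b$, and equals $\rect_iD$ for $i\ge b$. The same identities hold for $B$, by the form of the mirror rule.

We now prove, by downward induction on $i\le b$, that $LD=BD$ whenever $I_1=\dots=I_{i-1}=\emptyset$. The case $i=1$ is the theorem. By Step 1, and by the inductive hypothesis if $i<b$, we have $\rect_iLD=\rect_iBD$. So it suffices to show that $LD$ and $BD$ have the same $i$th set, or equivalently the same permutation. Put $\mu=\perm D$.

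\textbf{Step 2: the case of a long interval.} Suppose $I_i=[i,N]$, where $N\ge k$ and $\gamma_i(D)$ fixes every integer greater than $N$. Let $I'$ be the $i$th set of $LD$ or of $BD$, and let $\rho$ be its permutation. Since $\rho\gtrdot\mu$ and both fix $1,\dots,i-1$, we have $\rho(i)\ge\mu(i)=N+1$. As $\rho(i)$ is the least gap of $I'$, this gives $I'\supseteq I_i$.

If $i<b$, then $I'=I_i$ by weight. If $i=b$, then $I'=I_i\cup\{u\}$ and $\gamma_i$ is unchanged. A value $u>N+1$ would give $\rho=\mu s_u$, which is not a $k$-cover of $\mu$. So $u=N+1$. In either case $LD=BD$.

\textbf{Step 3: descent along $X$.} For any $D$, Step 2 applies to $X^mD$ when $m$ is large. It remains to show that $LXD=BXD$ implies $LD=BD$. By Theorem~\ref{thm:comm} and Lemma~\ref{lem:BX}, the assumption gives $XLD=XBD$. Let $\nu$ be the permutation of this pipe dream. The permutations of $LD$ and $BD$ are then $k$-covers of $\mu$ of the form $\nu t_{ir}\lessdot\nu$ with $r>i$.

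Suppose they differ, and call them $\rho_1=\nu t_{ir_1}$ and $\rho_2=\nu t_{ir_2}$ with $r_1<r_2$. The product of the transpositions $\mu^{-1}\rho_2$ and $\mu^{-1}\rho_1$ is a $3$-cycle on $i,r_1,r_2$, so they move only these positions. Since $\nu$ covers both $\rho_1$ and $\rho_2$, its pattern in these positions is $312$. The patterns of $\rho_1$, $\rho_2$ and $\mu$ are therefore $132$, $213$ and $123$. Now $\mu\lessdot_k\rho_1$ gives $r_1\le k$, while $\mu\lessdot_k\rho_2$ gives $r_1>k$. This contradiction completes the proof.
\end{proof}

\end{document}
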